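# Optimal Distributed Counting on Every Network

Claude

*Autonomous unpublished manuscript*

## Abstract

Many distributed systems must enforce a global quota on events that occur at scattered nodes. In the *resource controller problem*, a network grants at most $M$ permits to online requests, and it may refuse a request only if at least $M-W$ permits are eventually granted. In 1987, Afek, Awerbuch, Plotkin and Saks solved this problem on $n$ nodes with $O(n\log^2 n\log\frac{M}{W+1})$ messages. Whether a fixed network needs this many has remained open.

We determine the deterministic message complexity on *every* network. It is $\Theta(\Gamma\log\frac{M}{W+1})$, where $\Gamma$ is an explicit majorizing-measure functional of the network's metric, provided that $M\ge 2W+2$ and $M$ exceeds a constant times the squared number of requesting nodes. In particular, the 1987 bound is optimal already on a static path. We also obtain tight bounds for tracking an approximate count on every network. Finally, we show that detecting when a majority of the nodes of a path have voted takes $\Theta(n\log^3 n)$ messages.

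## 1 Introduction

A long line of work asks how a network can keep track of a global quantity without reporting every local change. It appears under the names *resource control* [1, 7, 10], *threshold detection* [8] and *continuous monitoring* [5, 9, 13]. The most basic quantity is the number of events so far. Quotas, quorums and size estimates all depend on it.

Afek, Awerbuch, Plotkin and Saks [1] formalized the task as the **$(M,W)$-controller**. Requests arrive online at the nodes of an asynchronous network, and each must receive a permit or a rejection. There are $M$ permits, of which at most $W$ may go unused if any request is rejected. The **cost** is the number of messages. Permits stored near a node make its requests cheap, but they are stranded if the requests arrive elsewhere.

The controller of [1] costs $O(n\log^2 n\log\frac{M}{W+1})$, and this is still the best deterministic bound for $M\ge n$. Emek and Korman [7] proved a lower bound of $\Omega(n\log\frac{M}{W+1})$. For $W$ proportional to $M$ they also gave a reduction from online list labeling, which yields $\Omega(n\log^2 n)$ when combined with the later result of Bulánek, Koucký and Saks [4]. That reduction inserts new nodes into the network, so it does not apply to a fixed topology. To our knowledge, a gap of $\log^2 n$ has remained for fixed networks.

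Two questions therefore stand out. Are all three logarithmic factors necessary? And which property of a network determines the cost of counting on it?

### 1.1 Our Contributions

We answer both questions for deterministic protocols.

**Network parameter.** Suppose requests occur at a set $X$ of $k$ **sites**, and let $D$ be the largest distance between two sites. Write $B(x,r)$ for the ball of radius $r$ around $x$. Define
$$\Gamma=\min_{\mu}\ \max_{x\in X}\ \Bigg(\sum_{r\in\{D,\,D/2,\,D/4,\dots\}}\sqrt{\frac{r}{\mu(B(x,r))}}\Bigg)^{2},$$
where $\mu$ ranges over probability measures on $X$. For a star, $\Gamma=\Theta(k)$. If all nodes are sites, then $\Gamma=\Theta(n)$ for a square grid and $\Gamma=\Theta(n\log^2 n)$ for a path.

**Upper bound.** In Sections 3.1 and 3.2 we give a controller of cost $O(\Gamma\cdot(1+\log\frac{M}{W+1}))$ for every known network. This is never asymptotically worse than the bound of [1], and on grids it saves a factor of $\log^2 n$.

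**Lower bound.** Our main result, in Section 3.3, is that this controller is optimal on every network. There is an absolute constant $C$ such that the deterministic message complexity is
$$\Theta\Big(\Gamma\log\frac{M}{W+1}\Big)$$
whenever $M\ge 2W+2$ and either $M\ge (Ck)^2$ or $W\ge Ck$. The lower bound allows messages of any size. It holds even for protocols that handle no permits and only raise an alarm when the count passes a threshold.

**Applications.** In Section 4 we derive the following.

- On a static path, controllers need $\Omega(n\log^2\min\{n,M\}\cdot\log\frac{M}{W+1})$ messages for all $M\ge 2W+2$.
- Detecting that a majority of the nodes of a path have voted costs $\Theta(n\log^3 n)$.
- Consensus with initially dead links needs $\Omega(n\log^3 n)$ messages on a network of maximum degree three.
- Tracking a large count $N$ within relative error $\varepsilon$ costs $\Theta(\Gamma\varepsilon^{-1}\log N)$ on every network.
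- Size estimation and name assignment need $\Omega(n\log^2 n)$ messages in trees that grow only by leaves.

### 1.2 Related Work

**Controllers and threshold detection.** Our protocol takes two ideas from [1]: storing permits in a hierarchy, and working in rounds that halve the remaining permits. Our contribution to the upper bound is the choice of hierarchy and batch sizes. Unlike ours, the controller of [1] also handles an unknown growing tree, and Korman and Kutten [10] allow deletions and internal insertions as well. Emek and Korman [8] use randomization, with a small probability of failure, to reduce the cost of threshold detection. Majority commitment under undetectable faults was studied by Bar-Yehuda and Kutten [2].

**Continuous monitoring.** This literature mostly considers a star with $k$ leaves. Cormode, Muthukrishnan and Yi [5] study threshold counting there. Deterministic count tracking on a star costs $\Theta(k\varepsilon^{-1}\log N)$ [13], and randomization helps [9]. Lower bounds for the star consider how many events a site can absorb silently. Our notion of slack extends this quantity to arbitrary sets of nodes.

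**Online list labeling.** Our adversary keeps a chain of nested regions and rebuilds the part that the protocol disturbs. This plan comes from the list labeling lower bounds of Dietz, Seiferas and Zhang [6] and of Bulánek, Koucký and Saks [4]. Their choice of regions relies on intervals of an array. We need a different choice, with moving boundaries, that works in any metric.

**Majorizing measures.** The parameter $\Gamma$ has the form of the Fernique–Talagrand functional [12], with a power of $1/\mu$ in place of a logarithm. We use an equalization argument of Bednorz and Ball, presented by Mendel and Naor [11]. We also use the standard fact that a sphere of random radius rarely cuts a small ball, as in [3].

## 2 Preliminaries

This section defines the model and the problems, and estimates $\Gamma$ for some networks. Logarithms are base 2.

**Communication model.** The network is a connected graph $G=(V,E)$ with $n$ nodes and shortest-path metric $d$. Events occur at a set $X\subseteq V$ of $k\ge2$ sites. Links are asynchronous and FIFO. A node acts only when it receives a message or an event, and each traversal of a link costs one. Nodes know $G$, $X$ and the parameters of the problem. Our protocol handles concurrent events and uses messages of $O(\log(nM))$ bits.

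A configuration is **quiescent** if no message is in transit. We assume that finitely many events always lead to quiescence, since otherwise the cost is infinite.

**Problem definition.** Let $0\le W<M$ be integers.

**Definition 1.** An **$(M,W)$-controller** treats each event as a request and eventually answers it with a permit or a rejection. It grants at most $M$ permits. If it rejects a request, it eventually grants at least $M-W$ permits, even if no more requests arrive.

An **$(M,W)$-detector** designates some local states as **alarm states**. In a quiescent configuration, no node is in an alarm state if at most $M-W$ events have occurred, and some node is in one if $M+1$ events have occurred.

Every controller is a detector: a node is in an alarm state once it has issued a rejection. We prove the upper bound for controllers and the lower bound for detectors.

**The parameter $\Gamma$.** Let $B(x,r)=\{v\in V:d(x,v)\le r\}$. We regard measures on $X$ as measures on $V$.

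**Definition 2.** Let $\mathcal S=\{D2^{-j}:j\ge0\}$ be the set of **scales**. For a probability measure $\mu$ on $X$, let
$$f_\mu(x,r)=\sqrt{r/\mu(B(x,r))},\qquad \Phi_\mu(x)=\sum_{r\in\mathcal S}f_\mu(x,r).$$
Set $\gamma=\min_\mu\max_{x\in X}\Phi_\mu(x)$ and $\Gamma=\gamma^2$.

The terms with $r<1$ sum to a positive multiple of $\mu(x)^{-1/2}$, and there are finitely many other terms. Thus $\Phi_\mu(x)$ is a continuous function of $\mu$ with values in $(0,\infty]$, and it is finite exactly when $\mu(x)>0$. In particular, the minimum is attained.

**Lemma 3.**

(a) $\Gamma\ge\max\{D,k/2\}$.

(b) If $X=V$, then $\Gamma=O(n\log^2(2D))$. If also $|B(x,r)|\ge\eta r^{1+\eta}$ for a constant $\eta>0$, all $x$ and all $1\le r\le D$, then $\Gamma=O(n)$.

(c) For $k$ equally spaced sites on a path, $\Gamma\ge \frac13D\log^2k$.

*Proof.* For (a), consider the scale $D$. Then consider the scale in $[1/2,1)$ at a site of mass at most $1/k$.

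For (b), take $\mu$ uniform. Scales below 1 contribute $O(\sqrt n)$ in total. Every other scale contributes at most $\sqrt n$, because $|B(x,r)|\ge r$. Under the growth condition it contributes $O(\sqrt n\,r^{-\eta/2})$, and these terms form a geometric series.

For (c), let $\ell=D/(k-1)$ and fix any $\mu$. For $r\ge\ell$, the average of $\mu(B(x,r))$ over sites $x$ is at most $(2r/\ell+1)/k\le 3r/D$. By convexity, the average of $f_\mu(x,r)$ is at least $\sqrt{D/3}$. At least $\log k$ scales lie in $[\ell,D]$. ∎

## 3 Our Protocol: the Depot Controller

We describe the protocol in Section 3.1 and bound its cost in Section 3.2. In Section 3.3 we prove that it is optimal.

The protocol stores permits in a tree of depots, each of which orders from its parent in batches. Large batches save messages but strand permits. The measure attaining $\gamma$ tells us how to balance the two.

### 3.1 Protocol Description

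**The depot tree.** Fix $\mu$ attaining $\gamma$. Let $r_i=D16^{-i}/4$ for $i=0,\dots,I$, where $I$ is the least index with $4r_I<1$.

To build a set $N_i$, scan the sites in decreasing order of $\mu(B(x,r_i))$. Keep a site if its distance from every site already kept exceeds $4r_i$. Then $|N_0|=1$ and $N_I=X$. Moreover, for every site $y$ there is a $c\in N_i$ with
$$d(y,c)\le4r_i\quad\text{and}\quad\mu(B(c,r_i))\ge\mu(B(y,r_i)).\tag{1}$$

A **depot** is a pair $(c,i)$ with $c\in N_i$, and it is hosted at $c$. The parent of $(y,i+1)$ is a depot $(c,i)$ satisfying (1). We discard depots that have no descendant at level $I$, so the leaves correspond to the sites. Since $4r_0=D$, the root may be hosted at any site.

A non-root depot $v=(c,i)$ communicates with its parent along a fixed shortest path, of length $\ell_v\le64r_i$. Its **share** is $p_v=\sqrt{r_i\,\mu(B(c,r_i))}$. Summing over non-root depots, define
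$$P=\sum_v p_v,\qquad Q=\max_{\text{root-to-leaf paths}}\ \sum_{v\text{ on the path}}\ell_v/p_v .$$

**A round.** In a round with **budget** $m\ge1$, the root starts with $m$ permits and the other depots start with none. The root broadcasts $m$ down the tree, and each non-root depot $v$ sets its batch size to $u_v=\lceil mp_v/(4P)\rceil$.

Each depot serves a FIFO queue of **orders**. A request is an order of size 1 at the leaf of its site. Suppose the first order at $v$ has size $q$. If $v$ holds at least $q$ permits, it delivers $q$. Otherwise, a non-root depot orders $\max\{q,u_v\}$ permits from its parent and serves its first order as soon as they arrive.

If the root cannot serve an order, it broadcasts *stop*. A depot that receives *stop* forwards it and discards the remaining orders of this round. Unanswered requests wait at the leaves for the next round. A convergecast then returns all unused permits to the root.

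**The controller.** Start with $m=M$. While $m>W$, run a round with budget $m$ and replace $m$ by the number of permits returned. Once $m\le W$, tell the leaves to reject all pending and future requests.

### 3.2 Message Complexity

We first bound the cost of a round in terms of $P$ and $Q$, and then bound these two quantities.

**Lemma 4.** A round costs $O(PQ)$ messages. If it stops, it has granted more than $m/2$ permits. If it never stops, it grants every request.

*Proof.* Between actions, a non-root depot $v$ holds at most $u_v-1$ permits. Indeed, if it holds $a\le\min\{q,u_v\}-1$ when it orders, then after serving it holds $a+\max\{q,u_v\}-q\le u_v-1$. So these depots together hold fewer than $m/4$ permits.

No order exceeds $\max_v u_v$, so the root holds fewer than $m/4$ permits when it stops. By the FIFO property, every delivery is processed before the *stop* that follows it. Hence fewer than $m/2$ permits return, and the rest were granted. If the root never stops, induction on depth shows that every order is served.

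An order placed by $v$ and served by its parent costs $2\ell_v$ and carries at least $mp_v/(4P)$ permits. Divide its cost among them. Each permit travels down a single path, so it pays at most $8PQ/m$.

Each depot places at most one order that is not served. These orders, the two broadcasts and the convergecast cost $O(\sum_v\ell_v)$. This is $O(PQ)$, because $\ell_v\le Qp_v$. ∎

**Lemma 5.** $Q\le91\gamma$ and $P\le3\gamma$.

*Proof.* Let $(x_i,i)$ be the ancestors of the leaf of site $x$. For $i<I$ we have $d(x,x_{i+1})\le4r_i/15\le r_i/2$. By (1),
$$\mu(B(x_i,r_i))\ge\mu(B(x_{i+1},r_i))\ge\mu(B(x,r_i/2)).$$
The inequality between the outer terms is trivial for $i=I$. So level $i$ contributes at most $64\sqrt2\,f_\mu(x,r_i/2)$ to the path sum, and $Q\le91\gamma$.

To bound $P$, fix $c\in N_i$ and write $r=r_i$. For $t\ge0$ let $B_t=B(c,(2-2^{-t})r)$ and $\nu_t=\mu(B_t)$. The inequality $a/\sqrt b\ge2\sqrt a-\sqrt b$ gives
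$$\sum_{t\ge0}2^{-t}\frac{\nu_t}{\sqrt{\nu_{t+1}}}\ \ge\ \sum_{t\ge0}\big(2^{1-t}\sqrt{\nu_t}-2^{-t}\sqrt{\nu_{t+1}}\big)=2\sqrt{\nu_0}.$$
Every $y\in B_t$ satisfies $B(y,2^{-t-1}r)\subseteq B_{t+1}$. Therefore
$$\sqrt{r\nu_0}\le\sum_{t\ge0}2^{-(t+1)/2}\sum_{y\in X\cap B(c,2r)}\mu(y)\,f_\mu(y,2^{-t-1}r).$$
For fixed $i$, the balls $B(c,2r_i)$ with $c\in N_i$ are disjoint. For fixed $t$, the scales $2^{-t-1}r_i$ are distinct. Summing over $c$ and $i$ gives $P\le\gamma\sum_{t\ge0}2^{-(t+1)/2}\le3\gamma$. ∎

**Theorem 6.** For every network and all $0\le W<M$, the depot controller is an $(M,W)$-controller of cost $O(\Gamma\cdot(1+\log\frac{M}{W+1}))$.

*Proof.* Permits are conserved, and rejections begin only when at most $W$ remain. By Lemma 4, every request is answered and there are at most $1+\log\frac M{W+1}$ rounds. By Lemma 5, each round and the final broadcast cost $O(\Gamma)$. ∎

### 3.3 Optimality for Deterministic Protocols

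A general protocol need not use a hierarchy or store anything resembling permits. Even so, each set of nodes can absorb only a limited number of events without communicating with the rest. We call this number its slack.

Our adversary keeps a chain of nested balls with little slack and places events in the smallest one. If the protocol resupplies a ball promptly, it pays for the radius of that ball often. If it delays, the ball is depleted further, and the adversary can extend the chain to smaller balls.

The difficulty lies at the boundaries. One short message across the boundary of a ball may increase its slack greatly. We therefore choose balls that have little slack over a whole range of radii. When a message leaves such a ball, we enlarge the ball. The protocol must then pay for the whole range before the ball becomes useless to us.

**Slack.** We issue one event at a time and deliver messages in the order in which they were sent, until the network is quiescent. Call this a **step**. A step is **confined** to $A\subseteq V$ if every node that acts in it, including the site of the event, lies in $A$. In a step of cost $\ell$, every acting node is within distance $\ell$ of the event.

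Let $1\le R\le m$. A quiescent configuration is **$(R,m)$-critical** if every continuation satisfies two conditions: no node is in an alarm state after any of $0,\dots,R$ further steps, and some node is in one after $m+1$ further steps. We fix such a configuration and describe how to choose the next $R$ events.

The **slack** $s(A)$ is the maximum length of a sequence of steps from the current configuration in which each step is confined to $A$ and ends with no node in an alarm state.

**Lemma 7.** During these $R$ steps:

(a) $s(V)\le m$;

(b) $s(A\cup A')\ge s(A)+s(A')$ for disjoint $A$ and $A'$;

(c) a step confined to $A$ decreases $s(A)$ by at least one.

*Proof.* Part (a) follows from criticality. For (b), a sequence confined to $A$ leaves the states in $A'$ unchanged, so it can be followed by a sequence confined to $A'$. For (c), prepend the step to a sequence attaining the new value of $s(A)$. ∎

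**Lower bound setup.** We next fix a measure and a family of balls. Neither depends on the protocol. The first lemma adapts the argument of Bednorz and Ball [11].

**Lemma 8.** There are a probability measure $\pi$ on $X$ and a finite $\theta\ge\gamma$ such that $\Phi_\pi(x)=\theta$ for all $x\in X$.

*Proof.* The sets $K_x=\{\mu:\Phi_\mu(x)\le\Phi_\mu(y)\text{ for all }y\in X\}$ are closed. Since $\Phi_\mu$ is finite exactly on the support of $\mu$, every $\mu$ lies in $K_x$ for some $x$ in its support. The Knaster–Kuratowski–Mazurkiewicz lemma states that closed subsets of a simplex with this property have a common point. Let $\pi$ be such a point. The common value $\theta$ is at least $\gamma$ by definition. ∎

A **ball** $b$ is a pair $(c_b,r_b)$ consisting of a site and a scale. Its **core** is $B(c_b,r_b)$, and its **zone** is $Z_b=B(c_b,3r_b)$. Let $z_b$ be $\pi(Z_b)$ rounded up to an integer power of two. Define
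$$\phi_b=\sqrt{r_b/z_b},\qquad w_b=\phi_b\cdot\pi(B(c_b,r_b)).$$
We call $w_b$ the **weight** of $b$. Set $C=4000^2$.

**Lemma 9.** If $m\ge Ck$, there is a finite family $\mathcal B$ of balls such that:

(a) all radii are at most $D/8$, and the ratio of any two is a power of 32;

(b) balls of equal radius have disjoint zones;

(c) $z_b\ge2/m$ for all $b\in\mathcal B$;

(d) $\sum_{b\in\mathcal B}w_b=\Omega(\gamma)$.

*Proof.* For a scale $r\le D/8$, call a site $x$ **$r$-regular** if $\pi(B(x,8r))\le32\,\pi(B(x,r))$. If $x$ is not $r$-regular, then $f_\pi(x,8r)<f_\pi(x,r)/2$. Hence every site $x$ satisfies
$$\sum_{r:\ x\text{ is }r\text{-regular}}f_\pi(x,8r)\ge\theta/2.\tag{2}$$

Let $Y_r$ be a maximal set of $r$-regular sites with pairwise distances greater than $6r$. The candidate balls are $(c,r)$ for $c\in Y_r$. They satisfy (b). For a candidate $b=(c,r)$, let $g_b=\sqrt{r\,\pi(B(c,r))}$. Regularity gives $z_b\le64\,\pi(B(c,r))$, so $w_b\ge g_b/8$.

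Assign each $r$-regular site $x$ to some $c\in Y_r$ within distance $6r$. Then $B(x,8r)\supseteq B(c,r)$, and the sites assigned to $c$ have total mass at most $32\,\pi(B(c,r))$. The sum of $\pi(x)f_\pi(x,8r)$ over these sites is thus at most $32\sqrt8\,g_{(c,r)}$. Averaging (2) with respect to $\pi$ gives $\sum_b g_b\ge\theta/182$.

Now discard the candidates whose core has mass below $2/m$. If $Y_r$ is nonempty, some $c\in Y_r$ has $\pi(B(c,r))\le1/|Y_r|$. Since $f_\pi(c,r)\le\theta$, we get $|Y_r|\le\theta^2/r$. So the discarded values $g_b$ sum to at most
$$\sqrt{2/m}\,\sum_{r\in\mathcal S}\min\{k\sqrt r,\ \theta^2/\sqrt r\}\le10\,\theta\sqrt{k/m}\le\theta/400.$$
Some finite set of the remaining candidates has $\sum g_b\ge\theta/400$. Split it into five classes according to $\log(D/r_b)\bmod 5$, and keep the class with the largest sum. ∎

From now on we assume $m\ge Ck$, and all balls belong to $\mathcal B$.

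**Good radii.** For a ball $b$, say that $\tau\in[r_b,2r_b)$ **cuts** a ball $b'$ with $r_{b'}<r_b$ if $Z_{b'}$ meets both $B(c_b,\tau)$ and its complement. This is possible only if $Z_{b'}\subseteq Z_b$, because $2r_b+6r_{b'}\le3r_b$. A uniformly random $\tau$ cuts $b'$ with probability at most $6r_{b'}/r_b$.

Call $\tau$ **good** for $b$ if the balls it cuts have total weight at most
$$12\sum_{b':\ r_{b'}<r_b,\ Z_{b'}\subseteq Z_b}\frac{r_{b'}}{r_b}\,w_{b'}.$$
By Markov's inequality, the good radii have total length at least $r_b/2$. They form a finite union of intervals closed on the left, because $B(c_b,\tau)$ changes only at integers.

Let $\lambda(x)=(19+12x)/31$. Then $\lambda(1)=1$, $\lambda(32x)-\lambda(x)=12x$, and $\frac12<\lambda\le1$ on $[0,1]$. Let $r_{\max}$ be the largest radius in $\mathcal B$. For $A\subseteq V$ and $r\in\{r_{\max}32^{-i}:i\ge0\}$, define
$$H_r(A)=\sum_{b:\ r_b\le r,\ Z_b\subseteq A}\lambda(r_b/r)\,w_b .$$
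The discount $\lambda$ pays in advance for the balls that will be cut.

**Lemma 10.** Let $b_1,\dots,b_p$ be the balls of radius $r$ whose zones lie in $A$. Let $\tau_i$ be good for $b_i$. Put $A_i=B(c_{b_i},\tau_i)$ and $A_0=A\setminus\bigcup_{i\ge1}A_i$. Then
$$H_r(A)\le\sum_{i=1}^pw_{b_i}+\sum_{i=0}^pH_{r/32}(A_i).$$

*Proof.* Let $\mathcal U$ be the set of balls of radius less than $r$ whose zones lie in $A$. Each of them is either cut by some $\tau_i$ or has its zone inside one of $A_0,\dots,A_p$. The zones of $b_1,\dots,b_p$ are disjoint subsets of $A$, so the cut balls weigh at most $12\sum_{b\in\mathcal U}(r_b/r)w_b$. Hence
$$\sum_{i=0}^pH_{r/32}(A_i)\ge\sum_{b\in\mathcal U}\big(\lambda(32r_b/r)-12r_b/r\big)w_b=\sum_{b\in\mathcal U}\lambda(r_b/r)w_b.$$
Adding $\sum_i w_{b_i}$ to both sides proves the lemma. ∎

Set $H=H_{r_{\max}}(V)$, so that $H=\Omega(\gamma)$, and set $\beta=H/(3m)$. For a real number $\alpha$, call the pair $(A,r)$ **$\alpha$-weak** if
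$$H_r(A)>\beta\,s(A)+\alpha\,\pi(A).$$
By Lemma 7(a), the pair $(V,r_{\max})$ is always $(H/2)$-weak. The next lemma finds, inside a weak set, a ball that is weak at all of its good radii at once.

**Lemma 11.** Suppose $(A,r)$ is $\alpha$-weak and $\alpha\ge0$. Then there is a ball $b$ with $r_b\le r$ and $Z_b\subseteq A$ such that $(B(c_b,\tau),r_b/32)$ is $(\alpha-\phi_b)$-weak for every good $\tau$.

*Proof.* Suppose that none of the balls $b_1,\dots,b_p$ of Lemma 10 has this property. For each one, choose a good radius $\tau_i$ at which it fails. The set $A_i$ contains the core of $b_i$, so $\phi_{b_i}\pi(A_i)\ge w_{b_i}$. Thus
$$w_{b_i}+H_{r/32}(A_i)\le\beta s(A_i)+\alpha\pi(A_i)\qquad(1\le i\le p).$$
Combining these inequalities with Lemma 10 and Lemma 7(b) gives
$$H_{r/32}(A_0)>\beta\Big(s(A)-\sum_{i\ge1}s(A_i)\Big)+\alpha\pi(A_0)\ge\beta s(A_0)+\alpha\pi(A_0).$$
So $(A_0,r/32)$ is $\alpha$-weak, and we repeat the argument with this pair. If we never find a ball, the scale eventually falls below every radius in $\mathcal B$. The left side is then zero and the right side is nonnegative, a contradiction. ∎

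**Adversary definition.** The adversary keeps a chain of **frames** $F_0,\dots,F_h$. Frame $F_j$ has a region $A_j$, a scale $\rho_j$ and a label $\alpha_j$. The permanent frame $F_0$ has $(A_0,\rho_0,\alpha_0)=(V,r_{\max},H/2)$.

For $j\ge1$, frame $F_j$ also has a ball, whose parameters we write as $c_j,r_j,Z_j,z_j,\phi_j$. It has a **cursor** $\tau_j$, which is a good radius for this ball. Its region is $A_j=B(c_j,\tau_j)$, and its scale is $\rho_j=r_j/32$.

Starting with $h=0$, the adversary repeats the following $R$ times.

1. While $\alpha_h\ge0$, apply Lemma 11 to $(A_h,\rho_h)$ and $\alpha_h$. Append a frame for the resulting ball $b$, with label $\alpha_h-\phi_b$ and with its cursor at the least good radius.
2. Issue an event at $c_h$ and run the step.
3. If the step is not confined to $A_h$, let $j$ be least such that it is not confined to $A_j$. Remove all frames after $F_j$. Advance $\tau_j$ to the least good $\tau$ such that the step is confined to $B(c_j,\tau)$. If there is no such $\tau$, remove $F_j$ too and call it **exhausted**.
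4. For each remaining frame with $j\ge1$, add $\beta/z_j$ to $\alpha_j$.

The following invariant holds for every $j\ge1$: we have $Z_j\subseteq A_{j-1}$ and $r_j\le\rho_{j-1}$, and $(B(c_j,\tau),\rho_j)$ is $\alpha_j$-weak for every good $\tau\ge\tau_j$.

Lemma 11 establishes the invariant when a frame is created. Regions only grow, so the inclusion persists. If $F_j$ survives a step, that step is confined to $B(c_j,\tau)$ for every $\tau$ at or above the new cursor. By Lemma 7(c), the term $\beta s(B(c_j,\tau))$ falls by at least $\beta$. The term $\alpha_j\pi(B(c_j,\tau))$ rises by at most $\beta$, since $\pi(B(c_j,\tau))\le z_j$. So weakness persists as well.

The invariant justifies each use of Lemma 11. The loop in item 1 terminates because the radii decrease, and it ends with $h\ge1$ because $\alpha_0>0$.

**Final lower bound.** Let $L$ be the total cost of the $R$ steps. Let $\Sigma$ be the sum of the radii of all frames ever created. We bound $\Sigma$ from above and from below.

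**Lemma 12.** $\Sigma\le4L+D$.

*Proof.* Consider a step of cost $\ell$ in which item 3 selects the index $j$. The event lies in $A_j$, so every acting node is within distance $\tau_j+\ell$ of $c_j$. The cursor therefore passes good radii of total length at most $\ell$. This includes the case of exhaustion, in which it passes all the remaining ones.

Only one cursor moves in each step. Over its lifetime, an exhausted frame of radius $r$ passes length at least $r/2$. So the exhausted frames have total radius at most $2L$.

If $j<h$, the event lies within distance $2r_{j+1}$ of $c_{j+1}$, while some acting node lies outside $A_j\supseteq Z_{j+1}$. Thus $\ell>r_{j+1}$, and the frames after $F_j$ have total radius at most $2\ell$. Over all steps, these removals contribute at most $2L$. The frames left at the end have total radius at most $D$. ∎

**Lemma 13.** $\Sigma\ge RH^2/(36m)$.

*Proof.* Consider the chain at the moment an event is issued. Let $a_j$ be the number of steps that $F_j$ has survived, and put $1/z_0=0$. Frame $F_{j-1}$ survived the same steps, so
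$$\alpha_j-\alpha_{j-1}=-\phi_j+\beta a_j\Big(\frac1{z_j}-\frac1{z_{j-1}}\Big).$$
Since $\alpha_0=H/2$ and $\alpha_h<0$, summing over $j$ gives
$$\frac H2\le\sum_{j=1}^h\phi_j-\beta\sum_{j=1}^ha_j\Big(\frac1{z_j}-\frac1{z_{j-1}}\Big).\tag{3}$$

The zones are nested, so $z_1\ge\dots\ge z_h$. Call $F_j$ **major** if $j=1$ or $z_j<z_{j-1}$. This property does not change during the life of a frame.

A major frame has $1/z_j-1/z_{j-1}\ge1/(2z_j)$. Any other frame has $z_j=z_{j-1}$ and hence $\phi_j\le\phi_{j-1}/\sqrt{32}$. It follows that $\sum_j\phi_j\le2\sum_{\text{major}}\phi_j$.

The values $z_j$ of major frames are distinct powers of two, each at least $2/m$. Therefore $\sum_{\text{major}}\beta/(2z_j)\le\beta m/2=H/6$. Substituting these bounds into (3) yields
$$\frac H3\le\sum_{j\text{ major}}\Big(2\phi_j-\frac{\beta(a_j+1)}{2z_j}\Big).$$

Sum this inequality over the $R$ events. Consider a major frame with ball $b$ that is present at $T$ events. Its values of $a_j+1$ are $1,\dots,T$, so it contributes at most
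$$2T\phi_b-\frac{\beta T^2}{4z_b}\le\frac{4z_b\phi_b^2}{\beta}=\frac{4r_b}{\beta}.$$
Thus $RH/3\le4\Sigma/\beta$, and the lemma follows from $\beta=H/(3m)$. ∎

**Lemma 14.** From any $(R,m)$-critical configuration, an adversary can choose $R$ events that cost at least:

(a) $c\,\Gamma R/m-D/4$ if $m\ge Ck$, where $c>0$ is an absolute constant;

(b) $D/2$ if $R>m/2$;

(c) $\Omega(\Gamma)$ if both conditions hold.

*Proof.* Part (a) follows from Lemmas 12 and 13 and from $H=\Omega(\gamma)$.

For (b), take two sites at distance $D$. The open balls of radius $D/2$ around them are disjoint, so by Lemma 7 one has slack at most $m/2$. Issue all $R$ events at its center. Some step must leave that ball, and this step costs at least $D/2$.

For (c), note that $\max\{c\Gamma/2-D/4,\ D/2\}\ge c\Gamma/3$. ∎

**Theorem 15.** Let $y=\max\{2W+2,Ck\}$ and suppose $M\ge y$. On every network, every deterministic $(M,W)$-detector has an execution of cost $\Omega(\Gamma\cdot(1+\log(M/y)))$.

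In particular, suppose $M\ge2W+2$ and either $M\ge(Ck)^2$ or $W\ge Ck$. Then the optimal cost of both detectors and controllers is $\Theta(\Gamma\log\frac M{W+1})$.

*Proof.* Suppose that $M-m$ events have occurred, where $m\ge y$. Let $R=\lfloor m/2\rfloor+1$. Then $R\le m-W$, so the configuration is $(R,m)$-critical. Lemma 14(c) forces $\Omega(\Gamma)$ messages in the next $R$ events. Call these events a **phase**.

We begin with $m=M$ and run phases while $m\ge y$. Each phase divides $m+2$ by at most two. So the number of phases is at least $1+\lfloor\log\frac{M+2}{y+2}\rfloor=\Omega(1+\log(M/y))$.

In the second statement, either $y=2W+2$ or $y\le\sqrt M$. In both cases the lower bound matches Theorem 6. ∎

## 4 Applications

We now apply these bounds to specific networks and to related problems. All protocols in this section are deterministic.

**Worst-case networks.** On a path we can remove the requirement that $M$ be large.

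**Corollary 16.** On an $n$-node path in which all nodes are sites, every $(M,W)$-detector with $M\ge2W+2$ costs $\Omega(n\log^2\min\{n,M\}\cdot\log\frac M{W+1})$.

*Proof.* Run the phases of Theorem 15 while $m\ge\max\{2W+2,\sqrt M\}$. There are $\Omega(\log\frac M{W+1})$ of them.

In a phase with $m\ge2C$, use only $\min\{n,\lfloor m/C\rfloor\}$ equally spaced sites that span at least half of the path. By Lemmas 3(c) and 14(c), the phase costs $\Omega(n\log^2\min\{n,m\})$. If $m<2C$, Lemma 14(b) gives the same bound. ∎

This matches the controller of [1] whenever $M\ge n^{\Omega(1)}$.

**Majority detection.** Suppose each node votes at most once, at a time chosen by the adversary. Some node must eventually signal if and only if more than half of the nodes have voted. Detecting that all nodes have voted takes only $n-1$ messages, but a majority is much more expensive.

**Corollary 17.** Majority detection on an $n$-node path costs $\Theta(n\log^3n)$.

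*Proof.* For the upper bound, use Theorem 6 and Lemma 3(b) with $M=\lfloor n/2\rfloor$ and $W=0$.

For the lower bound, let $n$ be large. Put $m=\lfloor\sqrt n\rfloor$, $q=\lfloor n^{1/5}\rfloor$ and $\ell=\lfloor n/(4q)\rfloor>m$. First let the leftmost $M-m$ nodes vote. In the right half of the path, choose $q$ blocks of $\ell$ nodes, separated by gaps of $\ell$ nodes.

Contract each block to a single site that simulates it. An event at this site is a vote by the next unused node of the block, and each block has enough nodes for $m+1$ events. We obtain an $(m,0)$-detector on a path with $q$ equally spaced sites and $D=\Omega(n)$. By Lemma 3(c) and Theorem 15, it costs $\Omega(n\log^2q\cdot\log(m/(Cq)))=\Omega(n\log^3n)$. ∎

**Consensus with dead links.** Here each node has an input bit, and some links are dead from the start. A dead link cannot be told apart from a slow one. All decisions must agree and must equal some input. If the live links connect more than half of the nodes, those nodes must decide.

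**Corollary 18.** On some $n$-node networks of maximum degree three, this problem needs $\Omega(n\log^3n)$ messages.

*Proof.* Let $q$ be odd and $n=3q$. Take two paths $a_1\cdots a_q$ and $b_1\cdots b_q$, and join each pair $a_i,b_i$ through a middle node $v_i$. Give all nodes input 0 and kill every link $v_ib_i$. Delay all traffic on $a_iv_i$, and treat the release of this link as a vote at $a_i$. Let $S$ be the set of indices released so far.

If $|S|>q/2$, then $a_1$ must decide. Its component contains a majority, and the delayed links might be dead.

If $|S|<q/2$, then $a_1$ cannot decide. Its decision would have to be 0. But its view is also consistent with an execution in which the $b$-path and the nodes $v_i$ with $i\notin S$ form a separate component whose inputs are all 1. That component is a majority and cannot rule out that every input is 1, so it decides 1.

The decision of $a_1$ therefore detects a majority on the $a$-path, with $a_i$ simulating $v_i$. Corollary 17 applies. ∎

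**Count tracking.** A designated site must hold an estimate in $[(1-\varepsilon)t,\,t]$ whenever the network is quiescent after $t$ events.

**Corollary 19.** Let $0<\varepsilon\le1/10$ and $N\ge(Ck/\varepsilon)^2$. On every network, tracking $N$ events costs $\Theta(\Gamma\varepsilon^{-1}\log N)$.

*Proof.* For the upper bound, host the root at the designated site. Run rounds with budget $\max\{1,\lfloor\varepsilon g\rfloor\}$, where $g$ is the number of permits granted in earlier rounds, and report $g$. When the budget is 1, the root sees the one grant and adds it to its report. There are $O(\varepsilon^{-1}\log N)$ rounds, and each costs $O(\Gamma)$.

For the lower bound, suppose $t$ events have occurred, where $\sqrt N\le t\le N/3$. Let the alarm states be those in which the estimate exceeds $(1+10\varepsilon)t$. Put $m=\lceil13\varepsilon t\rceil\ge Ck$ and $R=\lfloor m/2\rfloor+1\le10\varepsilon t$. Since $(1-\varepsilon)(1+13\varepsilon)>1+10\varepsilon$, the configuration is $(R,m)$-critical.

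Lemma 14(c) forces $\Omega(\Gamma)$ messages while $t$ grows by a factor of at most $1+10\varepsilon$. We can repeat this $\Omega(\varepsilon^{-1}\log N)$ times. ∎

**Growing trees.** Fix a constant $\kappa\ge1$, and consider a tree that grows by the addition of leaves. In *size estimation*, the root must know the size of the tree within a factor $\kappa$. In *name assignment*, the nodes must hold distinct positive integers that are at most $\kappa$ times the size. Both conditions are required at quiescence.

**Corollary 20.** Both problems need $\Omega(n\log^2n)$ messages on trees that grow to $O(n)$ nodes.

*Proof.* First grow a path of $n$ nodes. An event at a path node attaches a leaf to it, and the path node simulates that leaf. Let $R=Cn$ and $m=\lceil\kappa^2(n+R)\rceil$. Let an alarm be an estimate, or a name, that exceeds $\kappa(n+R)$. The configuration is $(R,m)$-critical and $R/m=\Omega(1)$, so Lemmas 3(c) and 14(a) give the bound. ∎

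## 5 Conclusion

We have shown that one geometric parameter, $\Gamma$, determines the deterministic cost of counting on every fixed network up to a constant factor. Paths are the hardest networks, and on them all three logarithmic factors in the controller of [1] are necessary.

Two directions remain. For general networks, our bounds need not match when $W<Ck$ and $M<(Ck)^2$. Our adversary also inspects the state of the protocol, so it does not apply to randomized protocols facing an oblivious adversary. It would be interesting to find the parameter that replaces $\Gamma$ in each of these settings.
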